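# Minimax regret of monotone shrinkage estimation in families of distributions with quadratic variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie, Kou and Brown (2016) proved that minimizing an unbiased risk estimate (URE) over monotone shrinkage weights and a common center is asymptotically optimal within that class. We weaken their conditions and determine the optimal rates. Under a fourth moment condition on the noise, the average of their estimator and one further shrinkage rule comes within $O(p^{-2/3})$ of the best risk in the class, whatever the size of the means. This rate is minimax. Against the best realized loss, with six moments, the minimax rate acquires one more term, logarithmic in the spread of the means. For this second benchmark no estimator that selects a single rule can improve on $p^{-1/2}$, and the URE estimator attains that rate.

## 1. Introduction

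Shrinkage estimation of many means goes back to Stein (1956) and James and Stein (1961). For normal data with unequal variances, Xie, Kou and Brown (2012) shrank each observation toward a common center, with weights monotone in the variance, and tuned the weights and center by minimizing an unbiased risk estimate. Xie, Kou and Brown (2016), henceforth XKB, extended the method to distributions with quadratic variance function. Their main result, Theorem 2.2, says that this estimator is asymptotically as good as any data-dependent member of the class. It rests on uniform convergence of the risk estimate, which limits the growth of the means, and it states no rate. Siapoutis, Richards and Sriperumbudur (2020) and Kwon (2023) use the same approach in multivariate models.

Rates are known in related problems. For monotone shrinkage toward zero, Beran and Dümbgen (1998) and Ma, Foster and Stine (2014) give regret bounds of order $p^{-1/2}$. Weinstein, Ma, Brown and Zhang (2018) obtain a rate for group-linear estimators under a Lipschitz condition. The closest work is Ghosh, Ignatiadis, Koehler and Lee (2025). Their Theorem 6 gives fast rates under sub-Gaussian noise when the classes of slopes and intercepts are star-shaped about the oracle, and their Example 8 treats isotonic shrinkage. The exponent $2/3$, familiar from isotonic regression (Zhang, 2002), is thus to be expected when the center is fixed, and we do not claim it as new there.

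With an estimated center the class is not convex, and the answer changes. We show that the XKB estimator then has worst-case regret of exact order $p^{-1/2}$ in the sense of their theorem, even for bounded normal means. An average of two rules, with no tuning parameter, attains the minimax rate $p^{-2/3}$. The bounds carry no logarithmic factor in $p$, allow heavy tails and estimated variances, and hold for unbounded means.

That averaging can beat selection is known from aggregation theory (Juditsky, Rigollet and Tsybakov, 2008). Our estimator adapts ideas from the star algorithm of Audibert (2007), the $Q$-aggregation of Dai, Rigollet and Zhang (2012), and the midpoint estimator of Kanade, Rebeschini and Vaškevičius (2022). Its analysis uses an offset inequality in the manner of Liang, Rakhlin and Sridharan (2015). The main technical step, Lemma A.4, is a two-dimensional, fourth-moment relative of the taut string energy bounds of Lifshits and Setterqvist (2015).

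Section 2 treats the XKB estimator. Section 3 introduces the midpoint estimator and gives the lower bounds. Section 4 specializes to location-scale and natural exponential families, and Section 5 summarizes. Proofs are in the Appendix.

## 2. Regret of the semiparametric URE estimator

Let $(Y_i,S_i)$, $i=1,\dots,p$, be independent pairs with
$$EY_i=\theta_i,\qquad ES_i=\operatorname{Var}(Y_i)=\sigma_i^2<\infty .$$
Dependence within a pair is arbitrary. In the quadratic variance model, $\sigma_i^2=V(\theta_i)/\tau_i$ with $V(\theta)=\nu_0+\nu_1\theta+\nu_2\theta^2$, and one takes $S_i=V(Y_i)/(\tau_i+\nu_2)$.

Order the known constants so that $\tau_1\le\dots\le\tau_p$. Let $\mathcal B$ be the set of $b\in[0,1]^p$ with $b_i\le b_j$ whenever $\tau_i\ge\tau_j$. A *rule* is a pair $(b,\mu)\in\mathcal B\times\mathbb R$. It has the estimator and risk estimate
$$\hat\theta^{b,\mu}_i=(1-b_i)Y_i+b_i\mu,\qquad \operatorname{URE}(b,\mu)=\frac1p\sum_i\big[b_i^2(Y_i-\mu)^2+(1-2b_i)S_i\big].$$

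The estimator $\hat\theta^{\rm SM}$ uses a rule that minimizes URE. Its center is a weighted mean of the $Y_i$. The restrictions that XKB place on $\mu$ are therefore inactive when the parameter space is a closed interval containing the data. Theorem 2.1 and its proof also remain valid for $\hat\theta^{\rm SM}$ if any restriction on $\mu$ is imposed on both the estimator and its competitors.

With $l_p(\theta,\hat\theta)=p^{-1}\|\hat\theta-\theta\|^2$ and $R_p=El_p$, define the *risk regret* and the *loss regret* by
$$\operatorname{Reg}^R(\hat\theta)=R_p(\theta,\hat\theta)-\inf_{b,\mu}R_p(\theta,\hat\theta^{b,\mu}),\qquad 
\operatorname{Reg}^L(\hat\theta)=R_p(\theta,\hat\theta)-E\inf_{b,\mu}l_p(\theta,\hat\theta^{b,\mu}).$$
Clearly $\operatorname{Reg}^R\le\operatorname{Reg}^L$. Both conclusions of XKB's Theorem 2.2 follow from $\operatorname{Reg}^L(\hat\theta^{\rm SM})\to0$, by Markov's inequality.

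Put $\varepsilon_i=Y_i-\theta_i$, $\xi_i=S_i-\varepsilon_i^2$ and $\bar\sigma^2=p^{-1}\sum_i\sigma_i^2$. Also put
$$\Xi=\max_j\Big|\sum_{i\le j}\xi_i\Big|,\qquad Q=\sum_i(\theta_i-\bar\theta)^2,\qquad \Lambda_v=\log(ep)+\log(1+Q/v).$$
Throughout, $C$ and $c$ denote positive absolute constants. The first result needs only second moments.

**Theorem 2.1.** *For every $v>0$ with $v\ge\max_i\sigma_i^2$,*
$$\operatorname{Reg}^L(\hat\theta^{\rm SM})\le C\Big\{\frac{E\,\Xi}{p}+\frac{v\Lambda_v}{p}+\bar\sigma\Big(\frac{v\Lambda_v}{p}\Big)^{1/2}\Big\}.$$

This contains XKB's theorem. Their conditions (A)–(D) give $\bar\sigma=O(1)$ and $\sum_iE\xi_i^2=O(p)$, as shown in the proof of their Theorem 2.1, so $E\,\Xi=O(\sqrt p)$. Their condition (E) says that $v=E\max_iY_i^2$ is $O(p^{1-\epsilon})$, and for this $v$ we have $Q\le pv$. When the variances are bounded, Theorem 2.1 asks of the means only that $\log(1+Q)=o(p)$.

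For sharp rates we use the following conditions, in which $s>0$ is a scale that the estimators need not know.

- **(M4)** $E\varepsilon_i^4+ES_i^2\le s^2\sigma_i^2$ for all $i$.
- **(M6)** Condition (M4) holds, and $E\varepsilon_i^6+E|S_i|^3\le s^6$ for all $i$.

Condition (M4) implies $\sigma_i\le s$. It requires no lower bound on the variances.

**Theorem 2.2.** *Under (M4), for all $\theta\in\mathbb R^p$,*
$$\operatorname{Reg}^R(\hat\theta^{\rm SM})\le Cs^2p^{-1/2},\qquad \operatorname{Reg}^L(\hat\theta^{\rm SM})\le Cs^2\big(p^{-1/2}+\Lambda_{s^2}/p\big).$$

## 3. The midpoint URE estimator and minimax regret

### 3.1. The estimator

Call $(b,\mu)$ a *profile rule* if $b$ minimizes $\operatorname{URE}(\cdot,\mu)$ over $\mathcal B$, or if $b=0$. For given $\mu$, this minimization is a weighted isotonic regression. Let $(\tilde b,\tilde\mu)$ minimize
$$\operatorname{URE}(b,\mu)-\frac1{4p}\big\|\hat\theta^{b,\mu}-\hat\theta^{\rm SM}\big\|^2\tag{3.1}$$
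over all profile rules. The minimum is attained, because profile rules satisfy $b=O(\mu^{-2})$ as $|\mu|\to\infty$; see (A.6). The *midpoint URE estimator* is
$$\hat\theta^{\rm MID}=\tfrac12\big(\hat\theta^{\rm SM}+\hat\theta^{\tilde b,\tilde\mu}\big).$$
Thus we look for a second rule that has small estimated risk but lies far from the first, and average the two. This takes one more search over the scalar $\mu$.

**Theorem 3.1.** *The bounds of Theorems 2.1 and 2.2 also hold for $\hat\theta^{\rm MID}$. Moreover, for all $\theta\in\mathbb R^p$:*

1. *under (M4), $\operatorname{Reg}^R(\hat\theta^{\rm MID})\le Cs^2p^{-2/3}$;*
2. *under (M6), $\operatorname{Reg}^L(\hat\theta^{\rm MID})\le Cs^2\big(p^{-2/3}+\Lambda_{s^2}/p\big)$.*

### 3.2. Lower bounds

A *selector* is an estimator $\hat\theta^{\hat b,\hat\mu}$ given by any data-dependent rule. These are the estimators compared in XKB's theorem.

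**Theorem 3.2.** *Let $Y_i\sim N(\theta_i,1/\tau_i)$ and $S_i=1/\tau_i$, with $1\le\tau_1<\dots<\tau_p\le2$. There are absolute constants $p_0,M_0$ such that the following hold for $p\ge p_0$ and $M\ge M_0$, with suprema over $\|\theta\|^2\le Mp$.*

1. *Every estimator has $\sup\operatorname{Reg}^R\ge cp^{-2/3}$.*
2. *Every estimator has $\sup\operatorname{Reg}^L\ge c\{p^{-2/3}+\min(1,p^{-1}\log M)\}$.*
3. *Every selector has $\sup\operatorname{Reg}^L\ge c\{p^{-1/2}+\min(1,p^{-1}\log M)\}$.*

All three orders are attained, the first two by $\hat\theta^{\rm MID}$ and the third by $\hat\theta^{\rm SM}$. Indeed, (M6) holds with a constant $s$, we have $Q\le Mp$, and both estimators have bounded risk by Theorems 2.2 and 3.1. Combining part 3 with Theorem 3.1 gives a direct comparison of risks.

**Corollary 3.3.** *In the model of Theorem 3.2 with $p$ large, for every selector $\hat\theta$ there is a $\theta$ with $\|\theta\|^2\le M_0p$ such that*
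$$R_p(\theta,\hat\theta)\ge R_p(\theta,\hat\theta^{\rm MID})+cp^{-1/2}.$$

## 4. Location-scale and natural exponential families

**Corollary 4.1.** *Let $Y_i=\theta_i+Z_i/\sqrt{\tau_i}$, where the $Z_i$ are i.i.d. with mean zero and variance $\nu_0$, and $\inf_i\tau_i>0$.*

1. *If $\log(1+Q)=o(p)$, the loss regrets of $\hat\theta^{\rm SM}$ and $\hat\theta^{\rm MID}$ tend to zero.*
2. *If $EZ_1^4<\infty$, then $\sup_{\theta\in\mathbb R^p}\operatorname{Reg}^R(\hat\theta^{\rm MID})=O(p^{-2/3})$.*

For comparison, XKB's Lemma 3.1 assumes a tail exponent above four and a bounded average of $|\theta_i|^{2+\epsilon}$. By Theorem 3.2, the growth condition in part 1 cannot be relaxed, for any estimator.

**Corollary 4.2.** *Let the $Y_i$ come from a natural exponential family with quadratic variance function. Suppose that $\tau_i$ and $\tau_i+\nu_2$ are bounded below by a positive constant and that the $\sigma_i^2$ are bounded. Then (M6) holds with a constant $s$. In particular, for binomial proportions with $n_i\ge2$,*
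$$\sup_{\theta\in[0,1]^p}\operatorname{Reg}^L(\hat\theta^{\rm MID})=O(p^{-2/3}).$$

## 5. Summary

The minimax risk regret relative to monotone shrinkage with a free center is of order $p^{-2/3}$. It is attained under four moments, with the means entering only through the noise level. For the loss regret we have found the minimax order, including its dependence on the size of the means, both among all estimators and among selectors.

Two questions remain open. We do not know whether (M6) can be replaced by (M4) in part 2 of Theorem 3.1. Also, the $p^{-1/2}$ lower bound for selectors is proved for the loss regret only.

## Appendix: Proofs

We write $x\lesssim y$ for $x\le Cy$, and use the unnormalized $L=p\,l_p$, $U=p\operatorname{URE}$ and $R=pR_p$. By rescaling, $v=1$ or $s=1$, so that $\sigma_i\le1$. For a rule $g=(b,\mu)$ put
$$f_i=b_i(Y_i-\mu),\qquad m_i=b_i(\theta_i-\mu),\qquad \delta b_j=b_j-b_{j+1},$$
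with $b_{p+1}=0$. Call $j$ a *jump* of $b$ if $\delta b_j>0$. Since $L(g)=\|\varepsilon-f\|^2$,
$$D(g):=L(g)-U(g)=-\sum_i\xi_i+2\langle b,\xi\rangle-2\langle\varepsilon,m\rangle.\tag{A.1}$$

For an interval $I$ of indices, let $|\eta|_I^*=\max_{j\in I}|\sum_{i\in I,\,i\le j}\eta_i|$. Summation by parts gives
$$\Big|\sum_Iu_i\eta_i\Big|\le\big(\max_I|u_i|+\operatorname{TV}_I(u)\big)|\eta|_I^*,\tag{A.2}$$
where TV denotes total variation. If $u$ is nonnegative and nonincreasing, the factor in parentheses can be replaced by the first value of $u$.

For independent centered $\eta_i$, Doob's inequality gives $E(|\eta|_I^*)^2\le4\sum_IE|\eta_i|^2$. If they are also real, with $|\eta_i|\le h$ and $\sum_IE\eta_i^2\le w$, the maximal form of Bennett's inequality (Freedman, 1975) gives
$$P(|\eta|_I^*\ge t)\le2\big(ew/(ht)\big)^{t/h}.\tag{A.3}$$

### A.1. Basic inequalities and the proof of Theorem 2.1

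Let $g_1,g_2$ be the two profile rules averaged in $\hat\theta^{\rm MID}$, with $g_1$ the minimizer of $U$. For every rule $g$,
$$L(g_1)-L(g)\le D(g_1)-D(g),\tag{A.4}$$
$$\|\hat\theta^{\rm MID}-\theta\|^2-L(g)\le\frac12\sum_{k=1}^2\Big\{D(g_k)-D(g)-\frac1{20}\|f_k-f\|^2\Big\}.\tag{A.5}$$

The first inequality is immediate. For the second, note that
$$\|\hat\theta^{\rm MID}-\theta\|^2=\tfrac12\{D(g_1)+D(g_2)\}+\bar U,\qquad \bar U=\tfrac12\{U(g_1)+U(g_2)\}-\tfrac14\|f_1-f_2\|^2.$$
Let $g'$ minimize $U$ among rules with the same center as $g$. Convexity in $b$ gives $U(g')\le U(g)-\|f-f'\|^2$. Using $U(g_1)\le U(g')$ and comparing $g_2$ with $g'$ in (3.1), we obtain
$$\bar U\le U(g)-\|f-f'\|^2-\tfrac18\big(\|f'-f_1\|^2+\|f_2-f_1\|^2\big).$$
Finally, $\sum_k\|f_k-f\|^2\le5\|f-f'\|^2+5\|f'-f_1\|^2+3\|f_2-f_1\|^2$. This proves (A.5).

**Lemma A.1.** *The variable $Z=\sup_g\{2|\langle\varepsilon,m\rangle|-\|m\|^2\}$ satisfies $EZ\lesssim\Lambda_1$.*

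*Proof.* Let $B_r=\{i\le p:2^r\le i<2^{r+1}\}$. Put $\vartheta_0=\theta_1$, and for $r\ge1$ let $\vartheta_r$ be the average of $\theta_i$ over $B_{r-1}$. For $i\in B_r$ write
$$m_i=m_i'+m_i'',\qquad m_i'=b_ia_i',\qquad a_i'=\theta_i-\vartheta_r,\qquad m_i''=b_i(\vartheta_r-\mu).$$
By Jensen's inequality and monotonicity, $2^{r-1}b_{2^r}^2(\vartheta_r-\mu)^2\le\sum_{B_{r-1}}m_i^2$ for $r\ge1$. Hence $\sum_r2^rb_{2^r}^2(\vartheta_r-\mu)^2\le3\|m\|^2$. It follows that $\|m'\|\le3\|m\|$ and, by (A.2), that
$$|\langle\varepsilon,m''\rangle|\lesssim\|m\|\Big(\sum_r2^{-r}(|\varepsilon|^*_{B_r})^2\Big)^{1/2}.$$
The last sum has expectation $\lesssim\log(ep)$.

The weights $a_i'$ do not depend on $g$, and $T_j'=\sum_{i\le j}a_i'^2\le4pQ$. Let $I_0=\{j:T_j'\le1\}$ and $I_l=\{j:4^{l-1}<T_j'\le4^l\}$. Only $O(\Lambda_1)$ of these intervals are nonempty. Let $j_l$ be the first index of $I_l$. Summing over nonempty intervals with $l\ge1$,
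$$\sum_l4^lb_{j_l}^2=\sum_j(b_j^2-b_{j+1}^2)\sum_{l:\,j_l\le j}4^l\lesssim\sum_j(b_j^2-b_{j+1}^2)T_j'=\|m'\|^2.$$
Therefore
$$|\langle\varepsilon,m'\rangle|\lesssim|a'\varepsilon|^*_{I_0}+\|m\|\Big(\sum_{l\ge1}4^{-l}(|a'\varepsilon|_{I_l}^*)^2\Big)^{1/2}.$$
Maximize over $\|m\|$ and apply Doob's inequality. ∎

**Proof of Theorem 2.1, for both estimators.** Applying the definition of $Z$ to $(\lambda b,\mu)$ and optimizing over $\lambda\in(0,1]$ gives $|\langle\varepsilon,m\rangle|\le Z+\sqrt Z\|m\|$.

A profile rule has URE no larger than that of $b=0$. Hence $\|f\|^2\le2\langle b,S\rangle\le2\Xi+2\|\varepsilon\|^2$. It suffices to consider competitors with $L(g)\le\|\varepsilon\|^2$, and these have $\|f\|\le2\|\varepsilon\|$. In both cases $\|m\|^2\lesssim\Xi+\|\varepsilon\|^2$.

By (A.1), the right sides of (A.4) and (A.5) are thus at most $C(\Xi+Z+\sqrt Z\|\varepsilon\|)$. Take expectations and use Lemma A.1. ∎

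### A.2. Regular rules and the proof of Theorem 2.2

From now on (M4) holds with $s=1$. Define
$$T_j(\mu)=\sum_{i\le j}(\theta_i-\mu)^2,\qquad X_j(\mu)=\sum_{i\le j}\varepsilon_i(\theta_i-\mu),\qquad H_j=\sum_{i\le j}\varepsilon_i^2,$$
$$Q_j=\min_\mu T_j(\mu),\qquad q_j=1+Q_j/j,\qquad \omega_j(\mu)^2=j+T_j(\mu).$$
Also let
$$A=1+6\max_j\frac1j\sum_{i\le j}(|S_i|+\varepsilon_i^2).$$
Doob's inequality on dyadic ranges of $j$ gives $EA^2\lesssim1$. Call a rule *regular* if $b_jT_j(\mu)\le Aj$ at every jump $j$.

**Lemma A.2.** *Profile rules are regular, and so are the minimizers of $R$. The infimum of $L$ over regular rules is at most $\inf_gL(g)+24Z$.*

*Proof.* At a jump $j$, one may decrease $b_1,\dots,b_j$ by a common small amount without leaving $\mathcal B$. For a profile rule this yields
$$b_j\sum_{i\le j}(Y_i-\mu)^2\le\sum_{i\le j}b_i(Y_i-\mu)^2\le\sum_{i\le j}S_i.\tag{A.6}$$
Regularity follows from $T_j(\mu)\le2\sum_{i\le j}(Y_i-\mu)^2+2H_j$. A minimizer of $R$ exists, since $\mu$ may be confined to the range of the $\theta_i$. For it the same perturbation gives $b_jT_j(\mu)\le\sum_{i\le j}\sigma_i^2\le j$.

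Now fix $\mu$ and let $b$ minimize $L(\cdot,\mu)$. At each jump,
$$\sum_{i\le j}b_i(Y_i-\mu)^2\le H_j+X_j(\mu).\tag{A.7}$$
Split $b=b'+b''$, where $b''$ is the sum of $\delta b_j\mathbf 1_{[1,j]}$ over the jumps with $X_j(\mu)>H_j$. Both parts belong to $\mathcal B$. At the jumps of $b'$, (A.7) gives $b_jT_j(\mu)\le6H_j$, so $(b',\mu)$ is regular.

Put $x=\langle\varepsilon,m''\rangle=\sum_j\delta b_j''X_j(\mu)\ge0$. Multiplying (A.7) by $\delta b_j''$ and summing gives $\|f''\|^2\le\langle\varepsilon,f''\rangle\le2x$. Also $\sum_ib_i''\varepsilon_i^2\le x$. Hence $\|m''\|^2\le6x$, and the definition of $Z$ applied to $(b''/6,\mu)$ gives $x\le6Z$. Since $\langle f',f''\rangle\ge0$,
$$L(b',\mu)-L(b,\mu)\le2\langle\varepsilon,f''\rangle\le24Z.\qquad∎$$

At a jump $j$ of a regular rule,
$$q_j\le\frac{\omega_j(\mu)^2}{j}\le\frac{2A}{b_j},\qquad \sum_{i\le j}m_i^2=\sum_{l<j}(b_l^2-b_{l+1}^2)T_l(\mu)+b_j^2T_j(\mu)\le2Aj.\tag{A.8}$$
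We also use the bound $\sum_{\text{jumps}}\delta b_j\,b_j^{-3/4}\le\int_0^1t^{-3/4}dt=4$.

To treat all centers at once, partition the indices into the intervals
$$I_{r,l}=\{j:\ 2^r\le j<2^{r+1},\ \ 4^l\le1+2^{-r}Q_j<4^{l+1}\},\qquad r,l\ge0.$$
Fix a nonempty one. Let $n$ be its last index, and let $\vartheta$ be the average of $\theta_1,\dots,\theta_n$. Put
$$x_i=\frac{\big(1,\ 2^{-l}(\theta_i-\vartheta)\big)}{\sqrt{6\cdot2^r}},\qquad \beta(\mu)=\sqrt{6\cdot2^r}\,(\vartheta-\mu,\ 2^l).$$
Then $\theta_i-\mu=x_i^\top\beta(\mu)$ and $\sum_{i\le n}|x_i|^2\le1$. Moreover, for $j\in I_{r,l}$,
$$|\beta(\mu)|\lesssim\omega_j(\mu),\qquad 4^l\le2q_j.\tag{A.9}$$
The first bound follows from $j(\vartheta-\mu)^2\le2T_j(\mu)+2Q_n$, $Q_n\le2^r4^{l+1}$ and $2^r4^l\le j+Q_j$.

**Lemma A.3.** *$E\sup_{g\ \rm regular}|\langle\varepsilon,m\rangle|\lesssim\sqrt p$.*

*Proof.* Let $N_{r,l}=|\varepsilon x|^*_{[1,n]}$, formed with the vectors above, and let $N^2=\sum_{r,l}2^{r-l}p^{-1}N_{r,l}^2$. Doob's inequality gives $EN^2\lesssim1$. By (A.9),
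$$|X_j(\mu)|\lesssim N(p/j)^{1/2}q_j^{1/4}\omega_j(\mu).$$
At a jump of a regular rule this is $\lesssim N\sqrt p\,(A/b_j)^{3/4}$, by (A.8). Thus $|\langle\varepsilon,m\rangle|=|\sum_j\delta b_jX_j(\mu)|\lesssim NA^{3/4}\sqrt p$. Apply the Cauchy–Schwarz inequality. ∎

**Proof of Theorem 2.2, for both estimators.** We have $E\,\Xi\lesssim\sqrt p$. By (A.1) and Lemma A.3, the supremum of $D(g)-D(g')$ over pairs of regular rules has expectation $\lesssim\sqrt p$. Now use (A.4), (A.5) and Lemmas A.1 and A.2. ∎

### A.3. Proof of Theorem 3.1

The first lemma shows that a correction of small norm makes all partial sums of the noise small.

**Lemma A.4.** *Let $\varepsilon_i$, $i\in I$, be independent and centered, with $E\varepsilon_i^4\le1$. Let $x_i\in\mathbb R^2$ satisfy $\sum_I|x_i|^2\le1$. For every integer $k\ge1$ there is a random vector $e$ such that*
$$E\|e\|^2\lesssim k,\qquad \sum_I(\varepsilon_i-e_i)x_i=0,\qquad |(\varepsilon-e)x|_I^*\lesssim k^{-1/2}\quad\text{almost surely}.$$

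*Proof.* Give index $i$ the weight $|x_i|^2$. For any $n$, a greedy scan cuts $I$ into fewer than $2n$ intervals. Each is either *light*, with weight at most $1/n$, or a *heavy* singleton, with weight above $1/n$.

*Step 1: the case $k=1$, without the zero-sum requirement.* Let $\eta_i$ be $\varepsilon_i\mathbf 1\{|\varepsilon_i||x_i|\le1\}$ minus its mean. Then
$$E\|\varepsilon-\eta\|^2\le\sum_i|x_i|^2E\varepsilon_i^4\le1,\qquad |\eta_i||x_i|\le2,\qquad E\eta_i^2\le1,\qquad E\eta_i^4\le16.$$

Make the cut above for each $n=1,2,4,\dots$. On a light piece $P$, let $\pi_P$ be the orthogonal projection of $(\eta_i)_{i\in P}$ onto the span of the two coordinate sequences of $(x_i)_{i\in P}$. Then $E\|\pi_P\|^4\lesssim1$. Call $P$ *exceptional* if $\|\pi_P\|^2>n$, an event of probability $\lesssim n^{-2}$. Applying (A.3) to each coordinate, with $h=2$ and $t=8$, gives $P(|\eta x|_P^*>12)\lesssim n^{-4}$.

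Call $n$ *good* if $|\eta x|_P^*\le12$ on every light piece and at most two pieces are exceptional. The pieces are independent, so
$$P(n\text{ is not good})\lesssim n\cdot n^{-4}+(n\cdot n^{-2})^3\lesssim n^{-3}.$$
The first good value $N$ therefore satisfies $EN^2\lesssim1$.

Using the cut for $N$, define $e'=\eta$ on heavy singletons, $e'=0$ on exceptional pieces, and $e'=\pi_P$ on the other pieces. Each piece contributes at most $4N$ to $\|e'\|^2$, so $\|e'\|^2\le8N^2$.

The sum of $(\eta_i-e_i')x_i$ vanishes over every nonexceptional piece. Within a light nonexceptional piece, $|e'x|_P^*\le\|\pi_P\|N^{-1/2}\le1$. Hence $|(\eta-e')x|_I^*\le2\cdot12+13$. Take $e=\varepsilon-\eta+e'$.

*Step 2: the general case.* Cut $I$ with $n=k$, and put $e=\varepsilon$ on heavy singletons. On a light piece $P$, let $G=\sum_Px_ix_i^\top$ and $y_i=G^{-1/2}x_i$, using the generalized inverse. Then $\sum_Py_iy_i^\top$ is a projection, and $\sum_P|y_i|^2\le2$.

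Step 1, applied to $y_i/\sqrt2$, gives $e^0$ with $E\|e^0\|^2\lesssim1$ and $|(\varepsilon-e^0)y|_P^*\lesssim1$. Put
$$z=\sum_P(\varepsilon_i-e_i^0)y_i,\qquad e_i=e_i^0+y_i^\top z.$$
Since $|z|\lesssim1$, both bounds persist for $e$, and now $\sum_P(\varepsilon_i-e_i)y_i=0$. Multiply by $G^{1/2}$, whose norm is at most $k^{-1/2}$, and concatenate the pieces. ∎

**Lemma A.5.** *There is a random variable $W\ge0$ with $EW^2\lesssim p^{1/3}$ and the following property. For all regular rules $g=(b,\mu)$ and $g'=(b',\mu')$, with $\Delta=b-b'$ and $d=m-m'$,*
$$\Big|\sum_i\varepsilon_id_i\Big|+\Big|\sum_i\varepsilon_i\Delta_id_i\Big|\lesssim W\|d\|+p^{1/3}A^{3/2}.$$

*Proof.* Let $u_i\equiv1$ or $u_i=\Delta_i$. Let $J$ be the last index with $Q_J\le p^5$.

*Indices beyond $J$.* A jump $j>J$ has $b_j\le Ap^{-4}$, so $b_{J+1}\le Ap^{-4}$. Therefore
$$\sum_{i>J}m_i^2\le\sum_{j>J}(b_j^2-b_{j+1}^2)T_j(\mu)\le2Ap\,b_{J+1}\le2A^2p^{-3}.$$
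The same holds for $m'$. Since $\|\varepsilon\|^2\le Ap$, these indices contribute $\lesssim A^{3/2}/p$.

*Indices up to $J$.* Apply Lemma A.4 on each nonempty $I_{r,l}\cap[1,J]$, with the vectors $x_i$ of (A.9) and $k=\lceil2^{r-l}p^{-2/3}\rceil$. There are $O(\log^2(2p))$ such intervals. The concatenated vector $e$ thus has $E\|e\|^2\lesssim p^{1/3}$, and $|\sum_{i\le J}e_iu_id_i|\le\|e\|\|d\|$.

Put $\tilde X_j(\mu)=\sum_{i\le j}(\varepsilon_i-e_i)(\theta_i-\mu)$. It vanishes at the end of each interval, for every $\mu$. So (A.9) gives
$$|\tilde X_j(\mu)|\lesssim\min\{1,\ p^{1/3}j^{-1/2}q_j^{1/4}\}\,\omega_j(\mu),\qquad j\le J.\tag{A.10}$$
Sum by parts, using $|u_jb_j-u_{j+1}b_{j+1}|\le2\delta b_j+b_j\delta b_j'$. This gives
$$\Big|\sum_{i\le J}(\varepsilon_i-e_i)u_im_i\Big|\le2\sum_{j<J}\delta b_j|\tilde X_j(\mu)|+\sum_{j<J}\delta b_j'\,b_j|\tilde X_j(\mu)|.$$

At a jump of $b$, (A.8) and (A.10) give $|\tilde X_j(\mu)|\lesssim p^{1/3}(A/b_j)^{3/4}$. The first sum is therefore $\lesssim p^{1/3}A^{3/4}$.

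At a jump of $b'$, apply (A.8) to $g'$. We get $q_j\le2A/b_j'$ and
$$b_j\omega_j(\mu)\le\sqrt j+\Big(\sum_{i\le j}m_i^2\Big)^{1/2}\le\sqrt j+\sqrt{2Aj}+\|d\|.$$
By (A.10), $b_j|\tilde X_j(\mu)|\lesssim p^{1/3}A^{3/4}(b_j')^{-1/4}+\|d\|$. The second sum is therefore $\lesssim p^{1/3}A^{3/4}+\|d\|$.

The term with $m'$ is symmetric. Take $W=1+\|e\|$. ∎

**Lemma A.6.** *Let $\zeta_i$ be independent and centered, with $E\zeta_i^2\le\sigma_i^2\le1$. Let $\psi(x)=x$ or $\psi(x)=x^2$, and fix $\lambda>0$. For $b,b'\in\mathcal B$ and $\Delta=b-b'$, put*
$$F(b,b')=\Big|\sum_i\psi(\Delta_i)\zeta_i\Big|-\lambda\sum_i\sigma_i^2\Delta_i^2.$$
*With constants depending only on $\lambda$:*

1. *for each nonrandom $b'$, $E\sup_bF(b,b')\lesssim p^{1/3}$;*
2. *if also $E|\zeta_i|^3\le1$ for all $i$, then $E\sup_{b,b'}F(b,b')\lesssim p^{1/3}$.*

*Proof.* Put $K=p^{1/3}$, and give index $i$ the weight $\sigma_i^2$. By (A.2), on any interval $P$,
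$$\Big|\sum_P\psi(\Delta_i)\zeta_i\Big|\lesssim\big(\min_P|\Delta_i|+\operatorname{TV}_P(\Delta)\big)|\zeta|_P^*.\tag{A.11}$$
The total variation of $\Delta$ is at most 2.

*Part 1.* If the total weight is below $K^2$, then (A.11) and Doob's inequality suffice. Otherwise cut the indices into intervals $P_1,\dots,P_n$ with weights in $[K^2,3K^2]$, so that $n\le K$. Put $N_t=|\zeta|^*_{P_t}$ and $\rho_t=\min_{P_t}|\Delta_i|$.

For $1<t<n$, let $o_t$ be the oscillation of $b'$ over $P_{t-1}\cup P_t\cup P_{t+1}$. Then $\sum_to_t\le3$. Consider the indices attaining $\rho_{t-1}$ and $\rho_{t+1}$. Between them the monotone sequence $b$ falls by at most $o_t+\rho_{t-1}+\rho_{t+1}$. So the factor in parentheses in (A.11), for $P=P_t$, is $\lesssim o_t+\rho_{t-1}+\rho_{t+1}$.

The penalty is at least $\lambda K^2\sum_t\rho_t^2$. Maximizing over the $\rho_t$ gives
$$\sup_bF\lesssim N_1+N_n+\sum_to_tN_t+K^{-2}\sum_tN_t^2.$$
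The $o_t$ are nonrandom and $EN_t^2\le12K^2$, so the expectation is $\lesssim K$.

*Part 2.* Replace $\zeta_i$ by $\zeta_i'$, the centered version of $\zeta_i\mathbf 1\{|\zeta_i|\le K\}$. This costs at most $E\sum_i|\zeta_i-\zeta_i'|\le2p/K^2=2K$.

Cut the indices into excursions, ending each one when its sum of $\zeta_i'$ first reaches $4K$ in absolute value. Then $|\zeta'|_P^*\le6K$ on each excursion. The squared excursion sums have total expectation $\sum_iE\zeta_i'^2\le p$. Hence the expected number of excursions is $\lesssim K$.

Let $w_P$ be the weight of excursion $P$. By (A.11), treating a final unfinished excursion separately,
$$\sup_{b,b'}F\lesssim K+\sum_{P\ \rm finished}K^2/w_P.$$
Given the past, (A.3) shows that an excursion finishes within weight $x$ with probability $\lesssim(x/K^2)^2$. Each term therefore has bounded conditional expectation, and the claim follows. ∎

**Proof of Theorem 3.1.** The first assertion was proved above. For regular $g,g'$ we have $f_i-f_i'=\Delta_i\varepsilon_i+d_i$. With $\kappa=1/20$, (A.1) shows that $D(g)-D(g')-\kappa\|f-f'\|^2$ is the sum of
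$$2\sum_i\Delta_i\xi_i-\frac\kappa2\sum_i\sigma_i^2\Delta_i^2,\qquad -\kappa\sum_i\Delta_i^2(\varepsilon_i^2-\sigma_i^2)-\frac\kappa2\sum_i\sigma_i^2\Delta_i^2,$$
and
$$-2\sum_i\varepsilon_id_i-2\kappa\sum_i\varepsilon_i\Delta_id_i-\kappa\|d\|^2.$$

By Lemma A.5, the third expression is $\lesssim W^2+p^{1/3}A^{3/2}$, uniformly in $g$ and $g'$. This bound has expectation $\lesssim p^{1/3}$. The first two expressions are covered by Lemma A.6, applied to constant multiples of $\xi_i$ and $\varepsilon_i^2-\sigma_i^2$.

Under (M4), take $g'$ to be a fixed minimizer of $R$ and use part 1 of that lemma. Under (M6), let $g'$ range over all regular rules and use part 2. Inequality (A.5) and Lemmas A.1 and A.2 complete the proof. ∎

### A.4. Proof of Theorem 3.2

Here $\sigma_i^2\in[1/2,1]$, and $\mathcal B$ consists of all nonincreasing sequences in $[0,1]^p$.

Parts 1 and 2 use priors under which, given a hyperparameter, the $\theta_i$ are independent $N(a_i,v_i)$, with $a$ fixed and $v_i\le\bar v\le p$. Such a prior can be restricted to the ball $\|\theta-a\|^2\le4\bar vp$ at a cost of $o(1)$ in unnormalized regret. To see this, project the estimator onto the ball, which does not increase its loss for $\theta$ in the ball. Outside the ball the loss is then at most $4\|\theta-a\|^2$, and this contributes $O(p^2e^{-cp})$. The oracle terms are nonnegative.

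**Part 1.** Form $k=\lfloor p^{1/3}\rfloor$ consecutive blocks of size $n=\lfloor p/k\rfloor$, so that $k^2\le n\le8k^2$. Let $\gamma_1,\dots,\gamma_k$ be independent fair bits, and let $h=c_0/k$ with $c_0\le1/4$. On block $l$ set
$$b_i=\frac12-\frac{l-1}{4k}-\gamma_lh,$$
and set $b_i=1/4$ on the remaining indices. Then $b\in\mathcal B$. Given $b$, draw $\theta_i\sim N(0,\sigma_i^2(1/b_i-1))$. We may take $\bar v=3$.

Given $b$, the posterior mean of $\theta$ is $\hat\theta^{b,0}$. The Bayes regret of any estimator $\hat\theta$ is therefore at least $E\|\hat\theta-\hat\theta^{b,0}\|^2$. Let $\phi_0,\phi_1$ be the two possible marginal densities of the data $Y_B$ in a block. That block contributes at least
$$h^2E\big[\|Y_B\|^2\operatorname{Var}(\gamma_l\mid Y_B)\big]\ge\frac{h^2}4\int\|y\|^2\min(\phi_0,\phi_1)\,dy.$$

Marginally $Y_i\sim N(0,\sigma_i^2/b_i)$, so the Kullback–Leibler divergence between $\phi_0$ and $\phi_1$ is $\lesssim nh^2\le8c_0^2$. For small $c_0$, their total variation distance is at most $1/4$. Also $\|Y_B\|^2\ge n/4$ with probability at least $1/2$ under $\phi_0$. Each block thus contributes at least $nh^2/64\ge c$. The total is at least $ck$, as required.

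**Part 2.** If $\log M\le p^{1/3}$, part 1 suffices. Otherwise put
$$k=\min\{p,\lfloor\log_{16}(M/(4p))\rfloor\}\ge c\min(p,\log M).$$
Draw $\theta_i\sim N(a_i,p)$, where $a_i=4^ip$ for $i\le k$ and $a_i=0$ for $i>k$. The ball above lies in $\{\|\theta\|^2\le Mp\}$. The Bayes risk is
$$\sum_i\frac{\sigma_i^2p}{\sigma_i^2+p}\ge\sum_i\sigma_i^2-1.$$

For the oracle, take $\mu=0$, $b_i=t_i/a_i$ for $i\le k$, and $b_i=0$ for $i>k$. Here $t_i=1/5$ if $\varepsilon_i>0$, and $t_i=1/20$ otherwise. This sequence is nonincreasing. For $i\le k$,
$$E(\varepsilon_i-t_iY_i/a_i)^2\le\sigma_i^2-2E(t_i\varepsilon_i)+\frac1{25}\Big(1+\frac{p+1}{a_i^2}\Big)\le\sigma_i^2-0.03,$$
since $E(t_i\varepsilon_i)=0.15\,\sigma_i/\sqrt{2\pi}$. The Bayes loss regret is therefore at least $0.03k-1$.

**Part 3.** By part 2, it remains to prove the term $p^{-1/2}$.

*A mean vector with two optimal rules.* Let $n=\lfloor p/100\rfloor\ge p/101$. Put $\theta_i=0$ for $i\le n$ and $\theta_i=t$ for $i>n$, where $t\in[45,300]$. Minimizing $R$ is the same as maximizing
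$$G(b,\mu)=\sum_i\big[2b_i\sigma_i^2-b_i^2\{\sigma_i^2+(\theta_i-\mu)^2\}\big].$$
Each summand is at most $\min\{1,(\theta_i-\mu)^{-2}\}$. The rule $(\mathbf 1_{[1,n]},0)$ shows that $\max G\ge n/2$. Hence every maximizer satisfies $\sum_ib_i\ge n/4$. Optimality in $\mu$ gives $\langle b,m\rangle=0$, and so $\mu\in[0,t]$. We note three further facts.

- If $\mu\in[t/3,2t/3]$, then $G\le9p/t^2<n/2$. No maximizer has its center there.
- Let $t=45$. If $\mu\le t/3$, then $G\le n+9p/(4t^2)\le p/90$. The best constant $b$ with $\mu=t$ gives $G\ge(p/2)^2/(p/2+nt^2)\ge p/83$. So all maximizers have $\mu>2t/3$.
- Let $t=300$. If $\mu\ge2t/3$, then $\sum_ib_i\le(p/n)\sum_{i\le n}b_i$ gives $G\le9p^2/(4nt^2)<n/2$. So all maximizers have $\mu<t/3$.

The set of $t$ admitting a maximizer with $\mu\le t/3$ is closed and nonempty. So is the corresponding set for $\mu\ge2t/3$. Together they cover $[45,300]$, so they intersect. Fix a common value of $t$, with optimal rules $g'$ and $g''$ such that $\mu''-\mu'\ge15$.

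From $\langle b',m'\rangle=\langle b'',m''\rangle=0$ and Chebyshev's sum inequality,
$$\langle b'+b'',m'-m''\rangle=(\mu''-\mu')\langle b',b''\rangle\ge\frac{15n^2}{16p}.$$
Hence $\|m''-m'\|\ge c\sqrt p$. Let $u$ be the unit vector in the direction of $m''-m'$.

*Both rules have nearly minimal loss.* For every rule,
$$L(g)-R(g)=\sum_i(1-b_i)^2(\varepsilon_i^2-\sigma_i^2)-2\sum_i(b_i-b_i^2)(\theta_i-\mu)\varepsilon_i.$$
If $(b,\mu)$ is regular, so is $((b_i^2)_i,\mu)$. Thus (A.2) and Lemmas A.1–A.3 give $\min R-E\inf L\lesssim\sqrt p$.

By Markov's and Chebyshev's inequalities, there is an event $\Omega$ of $P_\theta$-probability at least $1/2$ on which
$$L(g')+L(g'')-2\inf L\le C\sqrt p,\qquad \langle u,\hat\theta^{g'}-\hat\theta^{g''}\rangle\ge c\sqrt p,\qquad \Big|\sum_i\tau_iu_i\varepsilon_i\Big|\le C.$$

*Two alternatives.* Put $\theta^\pm=\theta\pm\alpha u$, where $\alpha$ is a large absolute constant. For given data, let $r^\pm\ge0$ be the loss of the selector at $\theta^\pm$ minus the smallest loss of any rule at $\theta^\pm$. Compare with $g'$ at $\theta^+$ and with $g''$ at $\theta^-$. Since the selector uses a rule, its loss at $\theta$ is at least $\inf L$. Therefore, on $\Omega$,
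$$r^++r^-\ge2\inf L-L(g')-L(g'')+2\alpha\langle u,\hat\theta^{g'}-\hat\theta^{g''}\rangle\ge\sqrt p.$$
On $\Omega$, both likelihood ratios $dP_{\theta^\pm}/dP_\theta$ are bounded below by a positive constant. Hence $E_{\theta^+}r^++E_{\theta^-}r^-\ge c\sqrt p$. For large $p$ both alternatives satisfy $\|\theta^\pm\|^2\le301^2p$, so we may take $M_0=301^2$. ∎

### A.5. Proofs of the corollaries in Section 4

**Corollary 4.1.** Here $\xi_i=(\nu_0-Z_i^2)/\tau_i$, and $1/\tau_i$ is nonincreasing. By (A.2),
$$\Xi\le\tau_1^{-1}\max_j\Big|\sum_{i\le j}(\nu_0-Z_i^2)\Big|.$$
Truncation and Doob's inequality give $E\,\Xi=o(p)$, so Theorem 2.1 applies. If $EZ_1^4<\infty$, then (M4) holds with $s^2=(EZ_1^4+\nu_0^2)/(\nu_0\tau_1)$. ∎

**Corollary 4.2.** Regard the variance as a function $w(\theta)=V(\theta)/\tau$. The cumulants satisfy $\kappa_2=w$ and $\kappa_{k+1}=w\kappa_k'$ (Morris, 1982). So each $\kappa_k$ with $k\ge2$ is $w$ times a polynomial in $w,w',w''$.

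These three quantities are bounded, because $V'^2=4\nu_2V+\nu_1^2-4\nu_0\nu_2$. Hence $E\varepsilon_i^4$ and $E\varepsilon_i^6$ are $O(\sigma_i^2)$. Expanding $V(Y_i)$ about $\theta_i$ gives $|S_i|=O(\sigma_i^2+|\varepsilon_i|+\varepsilon_i^2)$, and (M6) follows. For binomial proportions, $Q\le p$. ∎

## References

Audibert, J.-Y. (2007). Progressive mixture rules are deviation suboptimal. *Adv. Neural Inf. Process. Syst.* 20.

Beran, R. and Dümbgen, L. (1998). Modulation of estimators and confidence sets. *Ann. Statist.* 26, 1826–1856.

Dai, D., Rigollet, P. and Zhang, T. (2012). Deviation optimal learning using greedy $Q$-aggregation. *Ann. Statist.* 40, 1878–1905.

Freedman, D. A. (1975). On tail probabilities for martingales. *Ann. Probab.* 3, 100–118.

Ghosh, S., Ignatiadis, N., Koehler, F. and Lee, A. (2025). Stein's unbiased risk estimate and Hyvärinen's score matching. arXiv:2502.20123.

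James, W. and Stein, C. (1961). Estimation with quadratic loss. *Proc. Fourth Berkeley Symp.* 1, 361–379.

Juditsky, A., Rigollet, P. and Tsybakov, A. B. (2008). Learning by mirror averaging. *Ann. Statist.* 36, 2183–2206.

Kanade, V., Rebeschini, P. and Vaškevičius, T. (2022). Exponential tail local Rademacher complexity risk bounds without the Bernstein condition. arXiv:2202.11461.

Kwon, S. (2023). Optimal shrinkage estimation of fixed effects in linear panel data models. arXiv:2308.12485.

Liang, T., Rakhlin, A. and Sridharan, K. (2015). Learning with square loss: Localization through offset Rademacher complexity. *Proc. COLT*.

Lifshits, M. and Setterqvist, E. (2015). Energy of taut strings accompanying Wiener process. *Stochastic Process. Appl.* 125, 401–427.

Ma, Z., Foster, D. and Stine, R. (2014). Adaptive monotone shrinkage for regression. *Proc. UAI*. arXiv:1505.01743.

Morris, C. N. (1982). Natural exponential families with quadratic variance functions. *Ann. Statist.* 10, 65–80.

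Siapoutis, N., Richards, D. and Sriperumbudur, B. K. (2020). Shrinkage estimation for the diagonal multivariate exponential families. arXiv:2010.08071.

Stein, C. (1956). Inadmissibility of the usual estimator for the mean of a multivariate normal distribution. *Proc. Third Berkeley Symp.* 1, 197–206.

Weinstein, A., Ma, Z., Brown, L. D. and Zhang, C.-H. (2018). Group-linear empirical Bayes estimates for a heteroscedastic normal mean. *J. Amer. Statist. Assoc.* 113, 698–710.

Xie, X., Kou, S. C. and Brown, L. D. (2012). SURE estimates for a heteroscedastic hierarchical model. *J. Amer. Statist. Assoc.* 107, 1465–1479.

Xie, X., Kou, S. C. and Brown, L. D. (2016). Optimal shrinkage estimation of mean parameters in family of distributions with quadratic variance. *Ann. Statist.* 44, 564–597.

Zhang, C.-H. (2002). Risk bounds in isotonic regression. *Ann. Statist.* 30, 528–555.
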